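# An energy identity for Floer half-strips and the Honda–Krutowski–Tian–Yuan equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Honda, Krutowski, Tian and Yuan construct an $A_\infty$-morphism $\mathcal F$ from the wrapped higher-dimensional Heegaard Floer algebra of $\kappa$ cotangent fibres to the based multiloop algebra. Their main theorem says that $\mathcal F$ is an equivalence, and their proof rests on the isomorphism theorems of Abbondandolo–Schwarz and Abouzaid. We give a direct proof that uses neither theorem. Dividing the fibre coordinate of a Floer half-strip by $1-e^{-s}$ gives an exact energy identity, which makes the leading term of $\mathcal F$ triangular. We take the construction of $\mathcal F$ as given and do not simplify it.

## 1. Introduction

### The theorem

Let $M$ be a closed oriented manifold of dimension $n\ge2$, and let $\mathbf a=(a_1,\dots,a_\kappa)$ be distinct points of $M$. The paper [HKTY] constructs two $A_\infty$-algebras and an $A_\infty$-morphism
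$$\mathcal F\colon CW^*\big(\textstyle\bigsqcup_i T^*_{a_i}M\big)\longrightarrow CM_{-*}(\Omega(M,\mathbf a)).$$
The ground ring $R$ is $\mathbb Z$ if $n=2$ or $\kappa=1$, and $\mathbb Q$ otherwise. There is a parameter $\hbar$ of degree $2-n$. Both underlying modules consist of formal power series in $\hbar$ when $n=2$, and of polynomials in $\hbar$ when $n>2$. As in [HKTY], we call $\mathcal F$ an *equivalence* if its linear term $\mathcal F^1$ is a quasi-isomorphism.

**Theorem 1.** For all $n\ge2$, all $\kappa\ge1$ and every choice of the data defining $\mathcal F$, the map $\mathcal F^1$ is a chain homotopy equivalence. In particular, $\mathcal F$ is an $A_\infty$-equivalence. For $n>2$ this holds both before and after $\hbar$-adic completion.

This contains [HKTY, Theorem 1.3].

### Previous proofs

The proof in [HKTY], like the related arguments in [HTY] and [KY], sets $\hbar=0$ and invokes Abouzaid's theorem [A]. Abouzaid's map counts Floer half-strips with one edge on the zero section. He shows that it inverts the Morse-to-Floer map of Abbondandolo and Schwarz, which is an isomorphism by [AS06]. This route needs two moduli problems besides the one defining $\mathcal F^1$: one for the opposite map and one for the homotopy.

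There is also a direct approach through the *length* of the boundary path, due to Cieliebak and Latschev [CL]. Asplund [As] carries it out for based loops, using Floer theory without Hamiltonians and a broken-geodesic model. Cieliebak, Hingston and Oancea [CHO] carry it out for free loops, after replacing the quadratic Hamiltonian. To apply either version to $\mathcal F$, one must change the Floer model and pass between length and energy.

Finally, Abbondandolo and Schwarz [AS15] construct a Floer-to-Morse isomorphism that respects the energy filtration. It is a different map, defined by a non-Lagrangian boundary condition with its own Fredholm theory.

### What is new

Both [AS15] and [CHO] note that the zero-section map does not in general preserve the action filtrations. We show that the required estimate does hold for $H=\frac12|p|^2$ and the Levi-Civita almost complex structure, on any Riemannian manifold. If a half-strip $(q,p)$ is asymptotic to a geodesic $\gamma$, and $E$ denotes the energy of a path, then
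$$E(\gamma)-E(q(0,\cdot))=\iint(1-e^{-s})\,\Big|\nabla\frac{p}{1-e^{-s}}\Big|^2\,ds\,dt. \tag{1}$$

To my knowledge this identity is new. Its proof is one substitution and one integration by parts. The same substitution proves transversality for the diagonal terms. We therefore keep the Hamiltonian and the moduli problem of [HKTY]. We need no opposite map, no length filtration and no finite-dimensional approximation. We also observe that the completion for $n>2$ is unnecessary.

The rest of the strategy is borrowed. Triangularity and transversality by second variation come from [AS06, AS15] and, for half-strips, from [CL, As]. Reduction modulo $\hbar$ is used in [HTY, KY, HKTY].

### Scope

Theorem 1 concerns a morphism that has already been constructed. From [HKTY] we take the definitions, and the fact that the counts there are well defined and satisfy the $A_\infty$-algebra and $A_\infty$-morphism equations. That construction is substantial, since it involves gluing at boundary nodes and the treatment of ghost bubbles. **It is neither reproved nor simplified here.** A reader who counts the construction as part of the theorem should regard this paper as simplifying only the other part, invertibility.

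For invertibility we use no lemma of [HKTY] and no theorem comparing Floer homology with loop space homology. The general facts of Floer and Morse theory that we use are listed as (F1)–(F3) below.

## 2. The map at $\hbar=0$

### Definitions

Fix the Riemannian metric that defines the Hamiltonian $H=\frac12|p|^2$, and identify $T^*M$ with $TM$. As in [HKTY], all geodesics between base points are nondegenerate. Put
$$\Omega=\bigsqcup_{\sigma\in S_\kappa}\ \prod_{i=1}^\kappa\{\gamma_i\in W^{1,2}([0,1],M):\gamma_i(0)=a_i,\ \gamma_i(1)=a_{\sigma(i)}\}.$$
We regard a $\kappa$-tuple of maps to $M$ as one map to the Riemannian product $M^\kappa$, and call its components *strands*. The energy and the action are
$$E(q)=\tfrac12\int_0^1|\dot q|^2dt,\qquad \mathbb A(q,p)=\int_0^1\Big(\langle p,\dot q\rangle-\tfrac12|p|^2\Big)dt .$$
Thus $\mathbb A(q,\dot q)=E(q)$.

The critical points $\gamma$ of $E$ on $\Omega$ are the tuples of geodesics. There are finitely many below each level. The critical points of $\mathbb A$ are the chords $x_\gamma=(\gamma,\dot\gamma)$. By the Morse index theorem [D], the cohomological degree of $x_\gamma$ is $-\operatorname{ind}\gamma$.

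We take $\omega=dp\wedge dq$ and let $X_H$ generate the geodesic flow. Floer's equation, imposed on each strand, is
$$\partial_su+J_{s,t}(\partial_tu-X_H)=0. \tag{2}$$
The action increases with $s$, and inputs are at $s=+\infty$.

In [HKTY] the exponent of $\hbar$ counts branch points and switchings. In the differentials and in $\mathcal F^1$ at $\hbar=0$, every curve is therefore a union of $\kappa$ strips or half-strips, and flow lines do not switch. Up to degree-dependent signs, the following objects remain, all defined over $\mathbb Z$.

* The Floer complex $C$ is generated by the chords $x_\gamma$. Those with $E(\gamma)<c$ span a subcomplex $C^{<c}$.
* The Morse complex $B$ is that of the chosen Lagrangian action functional and pseudogradient $X_0$ on $\Omega$.
* The map $f=\mathcal F^1|_{\hbar=0}\colon C\to B$ is the following count.

Let $Z=[0,\infty)\times[0,1]$. Let $\mathcal U(\gamma)$ be the space of solutions $u=(q,p)$ of (2) on $Z$ with
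$$q(s,\cdot)\in\Omega,\qquad p(0,\cdot)=0,\qquad \lim_{s\to\infty}u(s,\cdot)=x_\gamma .$$
Write $\operatorname{ev}(u)=q(0,\cdot)$. The coefficient of $\beta$ in $f(x_\gamma)$ counts rigid pairs $(u,\Gamma)$, where $u\in\mathcal U(\gamma)$ and $\Gamma\colon[0,\infty)\to\Omega$ satisfies
$$\Gamma(0)=\operatorname{ev}(u),\qquad \Gamma'(\tau)=(X_0+Y_\tau)(\Gamma(\tau)),\qquad \Gamma(\infty)=\beta. \tag{3}$$
The perturbation $Y_\tau$ vanishes for $\tau\ge1$.

Following [A], one may also rescale the input by a fibre dilation, modify the Hamiltonian term over a compact part of $Z$, and treat the corners as punctures. These auxiliary choices are covered by (F3). Orientations are those of [A], with background class $w_2(M)$.

**Theorem 2.** The map $f$ is a quasi-isomorphism over $\mathbb Z$.

### Model data

Fix a Morse–Smale negative gradient $X$ of $E$, for a metric on $\Omega$ uniformly equivalent to the standard one [AM]. Let $D$ be its Morse complex, with energy subcomplexes $D^{<c}$.

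Given $c>0$, choose a smooth positive function $k=k(|p|)$ on $T^*M$ with $k=1$ on $\{H\le c\}$ and $k=1/|p|$ near infinity. In the horizontal–vertical splitting of the Levi-Civita connection, put
$$J^c(\xi,\eta)=(k\eta,-\xi/k).$$
This structure is $\omega$-compatible and of contact type at infinity. For $J=J^c$, equation (2) on a strand becomes
$$\partial_sq=-k\nabla_tp,\qquad k\nabla_sp=\partial_tq-p. \tag{4}$$

Call $(J,Y)$ *special* if $J$ equals $J^c$ for $s\le1$, equals $J^c$ outside a fixed large compact subset of $T^*M$, and is independent of $s$ for $s\ge2$. With special data we use $X$ in place of $X_0$ in (3). We take half-strips of class $W^{1,r}$, $r>2$, up to the corners.

Such half-strips are $C^1$ on all of $Z$. Indeed, extend each strand across $s=0$ by $(q,p)(-s,t)=(q,-p)(s,t)$. The extension is $W^{1,r}$ and has boundary on cotangent fibres. Near $s=0$ it solves (4) with the last term $p$ replaced by $\operatorname{sgn}(s)p$. That term is $W^{1,r}$ because $p(0,\cdot)=0$. Ordinary boundary regularity [MS, Appendix B] now gives $W^{2,r}_{\rm loc}\subset C^1$, with the usual estimates. The same reflection applies to the linearized equation.

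### Standard facts

Say that data are *regular below $c$* if all the moduli spaces with input of action less than $c$ are cut out transversely.

**(F1) Index and transversality.** The linearized operator at $u\in\mathcal U(\gamma)$ is Fredholm of index $\operatorname{ind}\gamma$. Its kernel elements decay exponentially with their derivatives. There are special data $(J_\nu,Y_\nu)$, regular below $c$, that converge smoothly to $(J^c,0)$.

**(F2) Compactness.** For such data, every sequence $u_\nu\in\mathcal U_{J_\nu}(\gamma)$ has a subsequence converging in $C^1_{\rm loc}(Z)$ to some $u\in\mathcal U_{J^c}(\alpha)$. Either a nonconstant strip breaks off and $E(\alpha)<E(\gamma)$, or $\alpha=\gamma$ and the convergence is in $W^{1,r}$ on all of $Z$.

**(F3) Independence of choices.** The map $f$ is a chain map. There is a quasi-isomorphism $m\colon B\to D$ with the following property. Suppose special data, regular below $c$, define the complex $C'^{<c}$ and the map $f'\colon C'^{<c}\to D$. Then
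$$m\circ f|_{C^{<c}}\simeq f'\circ\psi,$$
where $\psi\colon C^{<c}\to C'^{<c}$ is the continuation map. Since $H$ is unchanged, $\psi(x_\gamma)=x_\gamma+{}$terms of smaller action.

These are the usual Fredholm, compactness and continuation statements of exact Floer theory and Morse theory; see [FHS], [S, Sections 8–12], [AS06, Sections 1–2] and [AS10, Appendix A]. There is no bubbling, because the Lagrangians are exact and each fibre meets the zero section once.

We recall why (F3) is only a change of data. The map $m$ counts perturbed intersections of unstable manifolds of $X_0$ with stable manifolds of $X$. It represents the identity of $H_*(\Omega)$. Gluing presents both $m\circ f$ and $f'\circ\psi$, up to homotopy, as counts of half-strips followed by flow lines. The two counts use the same $J$ at the input end and the same $X$ at the output end. Their data differ only over compact parts of the domains, and a generic path of data gives the chain homotopy.

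To pass to the convention with punctured corners, first switch off the Hamiltonian term near the corners and then vary $J$ there. During the second step, a reparametrization that is exponentially flat at $t=0,1$ keeps the boundary paths in $W^{1,2}$.

## 3. The energy identity

Throughout this section $J=J^c$ and $E(\gamma)<c$.

**Lemma 3.** Every strand of every $u\in\mathcal U(\gamma)$ lies in $\{H<c\}$, where $k=1$.

*Proof.* Work on one strand. Since $\nabla_s\partial_tq=\nabla_t\partial_sq$, equation (4) gives
$$\nabla_s(k\nabla_sp)+\nabla_t(k\nabla_tp)+\nabla_sp=0.$$
Hence $h=\frac12|p|^2$ satisfies
$$\partial_s(k\,\partial_sh)+\partial_t(k\,\partial_th)+\partial_sh=k\big(|\nabla_sp|^2+|\nabla_tp|^2\big)\ge0 .$$
On $t=0,1$ we have $\partial_sq=0$, so $\nabla_tp=0$ and $\partial_th=0$. Also $h=0$ at $s=0$, and as $s\to\infty$ the function $h$ tends to a constant that is at most $E(\gamma)$.

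If $h$ exceeded $E(\gamma)$ somewhere, it would attain its maximum at a point with $0<s<\infty$. The strong maximum principle and Hopf's boundary lemma would then make $h$ constant, a contradiction. ∎

Put $\phi(s)=1-e^{-s}$. Then
$$\phi(0)=0,\qquad \phi'(0)=1,\qquad \phi'+\phi=1.$$
By (4) with $k=1$, the map
$$u_\gamma(s,t)=\big(\gamma(t),\,\phi(s)\dot\gamma(t)\big)$$
belongs to $\mathcal U(\gamma)$.

**Proposition 4.** Every $u\in\mathcal U(\gamma)$ satisfies (1). In particular $E(\operatorname{ev}u)\le E(\gamma)$, with equality only for $u=u_\gamma$.

*Proof.* For $s>0$ put $w=p/\phi$. Since $k=1$ and $\phi'+\phi=1$, equation (4) becomes
$$\partial_sq=-\phi\,\nabla_tw,\qquad \phi\,\nabla_sw=\partial_tq-w. \tag{5}$$
Let $A(s)=\mathbb A(q(s,\cdot),w(s,\cdot))$. Differentiate and integrate by parts, using $\partial_sq=0$ at $t=0,1$. By (5),
$$A'(s)=\int_0^1\Big(\langle\nabla_sw,\partial_tq-w\rangle-\langle\nabla_tw,\partial_sq\rangle\Big)dt=\phi\int_0^1\big(|\nabla_sw|^2+|\nabla_tw|^2\big)dt .$$

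As $s\to\infty$, we have $A(s)\to\mathbb A(x_\gamma)=E(\gamma)$. As $s\to0$, the $C^1$ regularity of $u$, the condition $p(0,\cdot)=0$ and equation (4) give the uniform limit
$$w(s,\cdot)\longrightarrow\nabla_sp(0,\cdot)=\partial_tq(0,\cdot).$$
Hence $A(s)\to E(\operatorname{ev}u)$. Integrating $A'$ over $(0,\infty)$ proves (1).

If equality holds, then $\nabla_sw=\nabla_tw=0$, and so $\partial_sq=0$ by (5). Thus $(q,w)$ is independent of $s$ and equals its limit $x_\gamma$. This says that $u=u_\gamma$. ∎

The substitution turns the zero-section condition $p=0$ into $w=\partial_tq$, which is the boundary condition of [AS15]. No analysis of the degenerate system (5) is needed, since we use it only for this computation.

**Lemma 5.** The solution $u_\gamma$ is regular. At $u_\gamma$, the differential of $\operatorname{ev}$ maps $T\mathcal U(\gamma)$ isomorphically onto a complement of $T_\gamma W^s(\gamma)$, where $W^s(\gamma)$ is the stable manifold for $X$.

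*Proof.* Let $K\xi=\operatorname{Rm}(\xi,\dot\gamma)\dot\gamma$ be the symmetric curvature operator along $\gamma$, so that
$$d^2E_\gamma(\xi,\xi)=\int_0^1\big(|\nabla_t\xi|^2-\langle K\xi,\xi\rangle\big)dt .$$
An element $(\xi,\eta)$ of the kernel of the linearization of (4) at $u_\gamma$ satisfies
$$\partial_s\xi=-\nabla_t\eta-\phi K\xi,\qquad \partial_s\eta=\nabla_t\xi-\eta,$$
with $\xi=0$ at $t=0,1$ and $\eta=0$ at $s=0$. Put $\zeta=\eta/\phi$. Then
$$\partial_s\xi=-\phi(\nabla_t\zeta+K\xi),\qquad \phi\,\partial_s\zeta=\nabla_t\xi-\zeta .$$
Define
$$Q(s)=\int_0^1\big(2\langle\zeta,\nabla_t\xi\rangle-|\zeta|^2-\langle K\xi,\xi\rangle\big)dt .$$
The same integration by parts gives
$$Q'(s)=2\int_0^1\big(\phi|\partial_s\zeta|^2+\phi^{-1}|\partial_s\xi|^2\big)dt .$$

Write $\xi_0=\xi(0,\cdot)=d\operatorname{ev}(\xi,\eta)$. As $s\to0$ we have $\zeta\to\nabla_t\xi_0$, so $Q(s)\to d^2E_\gamma(\xi_0,\xi_0)$. As $s\to\infty$ we have $Q(s)\to0$. Therefore $d^2E_\gamma(\xi_0,\xi_0)<0$, unless $\xi$ and $\zeta$ are independent of $s$. In that case they vanish, because they decay.

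So $d\operatorname{ev}$ embeds the kernel as a negative definite subspace for $d^2E_\gamma$. The kernel thus has dimension at most $\operatorname{ind}\gamma$, which is the Fredholm index. Hence the operator is onto and its kernel has dimension exactly $\operatorname{ind}\gamma$.

Finally, $T_\gamma W^s(\gamma)$ has codimension $\operatorname{ind}\gamma$. The Hessian is nonnegative on it, because $\gamma$ minimizes $E$ on $W^s(\gamma)$. The two subspaces are therefore complementary. ∎

## 4. Proof of Theorem 2

**Step 1: triangularity below a level.** Fix $c>0$. Take $(J_\nu,Y_\nu)\to(J^c,0)$ as in (F1), and let $f_\nu$ be the resulting maps. We claim that for large $\nu$,
$$f_\nu(x_\gamma)=\pm\gamma+\text{terms of smaller energy}\qquad\text{whenever }E(\gamma)<c. \tag{6}$$

There are finitely many such $\gamma$, so fix one. Call a solution $(u,\Gamma)$ of (3) with input $x_\gamma$ *high* if $E(\Gamma(\infty))\ge E(\gamma)$.

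Consider any sequence of high solutions $(u_\nu,\Gamma_\nu)$ with $\nu\to\infty$. By (F2), after passing to a subsequence, $u_\nu\to u\in\mathcal U_{J^c}(\alpha)$ with $E(\alpha)\le E(\gamma)$. The points $\Gamma_\nu(1)$ converge to the image $e$ of $\operatorname{ev}u$ under the time-one flow of $X$. Since $E$ decreases along $X$, Proposition 4 gives
$$E(\gamma)\le\lim E(\Gamma_\nu(1))=E(e)\le E(\operatorname{ev}u)\le E(\alpha)\le E(\gamma).$$
All these quantities are equal. Thus no strip breaks off, $u=u_\gamma$, and $\Gamma_\nu(1)\to\gamma$.

A point close enough to the nondegenerate critical point $\gamma$ either lies in its local stable manifold or flows below the level $E(\gamma)$. Indeed, an orbit that leaves a fixed small ball around $\gamma$ loses a definite amount of energy on the way out. Since our solutions are high, $\Gamma_\nu(1)\in W^s_{\rm loc}(\gamma)$ for large $\nu$.

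It follows that, for large $\nu$, every high solution has $u$ in a prescribed small neighbourhood of $u_\gamma$ and has $\Gamma(1)\in W^s_{\rm loc}(\gamma)$. For the limiting data, $u_\gamma$ is an isolated transverse solution of this local problem. This follows from Lemma 5, because the flow of $X$ preserves $W^s(\gamma)$.

By the implicit function theorem there is exactly one such solution for large $\nu$. It is transverse and contributes $\pm\gamma$. This proves (6).

**Step 2: removing the level.** Put $g=m\circ f\colon C\to D$. For each $c$, choose $\nu$ as in Step 1 and put $g_c=f_\nu\circ\psi$. By (6) and (F3),
$$g_c\colon C^{<c}\longrightarrow D^{<c}$$
is given by a finite triangular matrix with diagonal entries $\pm1$. It is therefore a chain isomorphism that preserves the filtration. As a map to $D$, it is homotopic to $g|_{C^{<c}}$.

Every cycle of $D$ lies in some $D^{<c}$, and is then the image of a cycle under $g_c$. So $g_*$ is surjective.

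For injectivity, let $z\in C^{<b}$ be a cycle with $g_*[z]=0$. The group $D^{<b}\cap\partial D$ is finitely generated, so it lies in $\partial(D^{<c})$ for some $c\ge b$. Now $g_c(z)$ lies in $D^{<b}$ and is a boundary in $D$. It is therefore a boundary in $D^{<c}$. Since $g_c$ is a chain isomorphism, $z$ is a boundary.

Thus $g$ is a quasi-isomorphism. So is $m$, and hence so is $f$. ∎

## 5. Proof of Theorem 1

Let $(V,d_0)$ be the mapping cone of $\mathcal F^1|_{\hbar=0}$ over $R$. By Theorem 2 it is an acyclic complex of free modules over $\mathbb Z$ or $\mathbb Q$. It therefore has a contraction $h$, with $d_0h+hd_0=1$.

The completed cone of $\mathcal F^1$ is $V[[\hbar]]$, completed degree by degree, with a differential $d\equiv d_0 \pmod\hbar$. Extend $h$ linearly over $\hbar$, with the Koszul sign rule, and put
$$T=dh+hd.$$
Then $T$ commutes with $d$, and $T\equiv1\pmod\hbar$. So $T$ has the inverse $\sum_{j\ge0}(1-T)^j$, which also commutes with $d$. Consequently
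$$d(hT^{-1})+(hT^{-1})d=(dh+hd)T^{-1}=1 .$$
The completed cone is contractible. Hence $\mathcal F^1$ is a chain homotopy equivalence of the completed complexes. This settles the case $n=2$ and the completed statement for $n>2$.

Finally, let $n>2$. All generators on both sides have cohomological degree at most $0$, and $|\hbar|=2-n<0$. So only finitely many powers of $\hbar$ occur in each degree. The degreewise completions of [HKTY, Remark 1.2] therefore equal the polynomial complexes, and the uncompleted statement follows. ∎
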